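\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}

\newcommand{\qh}{\mathbf{h}}
\newcommand{\qu}{\mathbf{u}}
\newcommand{\qv}{\mathbf{v}}
\newcommand{\qx}{\mathbf{x}}
\newcommand{\qD}{\mathbf{D}}
\newcommand{\qI}{\mathbf{I}}
\newcommand{\qP}{\mathbf{P}}
\newcommand{\qQ}{\mathbf{Q}}
\newcommand{\qU}{\mathbf{U}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\Th}{\boldsymbol{\Theta}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{On the Optimal Input Covariance for Gaussian MISO Wiretap Channels: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian multiple-input single-output (MISO) wiretap channel whose transmitter knows the eavesdropper channel only in distribution. Li and Petropulu derived equations for the input covariance that maximizes the ergodic secrecy rate, and deduced two structural results from them. If the legitimate channel is known, the optimal covariance has rank one. If it is known only in distribution and the eavesdropper channel is white, the optimal covariance shares its eigenvectors with the legitimate channel covariance. This paper gives short, mutually independent proofs of all three results. The equations follow from one directional derivative, the rank from one use of Jensen's inequality, and the eigenvectors from a reflection. The last two proofs use no optimality conditions and no derivatives. They also remove the original assumptions of a positive secrecy rate and of distinct eigenvalues.
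\end{abstract}

\section{Introduction}

Physical layer security uses the difference between two channels to keep a message from an eavesdropper. Its basic model is the wiretap channel of Wyner \cite{Wyner}. For Gaussian channels with a multi-antenna transmitter, a single-antenna legitimate receiver and known channel gains, beamforming achieves the secrecy capacity \cite{Khisti}. When the eavesdropper channel is known only statistically, the rate involves an expectation and is in general not concave in the input covariance. Shafiee and Ulukus \cite{Shafiee} showed that beamforming maximizes this rate if the eavesdropper channel is white, i.e., has independent and identically distributed zero-mean Gaussian entries.

Li and Petropulu \cite{LP} treated correlated channels. Their Theorem 1 is a set of equations for the optimal covariance, obtained from the Karush-Kuhn-Tucker (KKT) conditions. Their rank-one result \cite[\S IV-A]{LP} combines these equations with a formula for the gradient, a count of its positive eigenvalues, a sign lemma and a simultaneous diagonalization. Their eigenvector result \cite[\S IV-B]{LP} combines the equations with integral formulas and a block analysis of commuting matrices.

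Lin {\em et al.} \cite{Lin} followed the same route to rank one in a model with artificial noise, counting eigenvalues by interlacing. For deterministic channels, Li and Ma \cite{LiMa} obtained rank one from the KKT conditions of a semidefinite program. Another familiar device replaces a covariance $\qQ$ by $\qQ\qh\qh^\dagger\qQ/(\qh^\dagger\qQ\qh)$, where $\qh$ is the legitimate channel; see, e.g., \cite[Appendix A]{Rot}. This can lower the trace, so here it would need a second argument to show that the lost power can be restored without harm.

In this paper, we prove the results of \cite{LP} by direct comparison with competing covariances. Specifically:
\begin{itemize}
\item We derive the equations of \cite[Theorem 1]{LP} without Lagrange multipliers (Theorem \ref{th:eq}). This proof is the textbook feasible-direction test \cite[\S 2.1]{Bertsekas} applied to a single direction, and we claim no originality for it.

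\item For a known legitimate channel, we show that a covariance of rank two or more is strictly worse than beamforming along one of its own eigenvectors (Theorem \ref{th:rank}). The same inequality shows that a positive rate grows with the signal-to-noise ratio (SNR).

\item For a random legitimate channel and a white eavesdropper channel, we show that a covariance with the wrong eigenvectors is strictly worse than an explicit reflection of itself (Theorem \ref{th:eig}). The argument also orders the optimal powers.
\end{itemize}
The last two arguments are, to our knowledge, new for this problem, although their tools are classical. The first uses the log-sum inequality \cite[Theorem 2.7.1]{Cover}, with weights given by the Charnes-Cooper normalization \cite{CC}, which was applied to deterministic wiretap channels in \cite{LiMa}. The second uses the pairing of mirror points from two-point rearrangement \cite{BT}. Without an eavesdropper, eigenvector alignment goes back to Visotsky and Madhow \cite{VM}. None of the cited results is needed in the proofs. We do not revisit the closed-form expressions, the high-SNR analysis or the algorithm of \cite{LP}.

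The model is set out in \S\ref{sec:model}, and the three theorems appear in \S\ref{sec:opt}. The effect of the SNR is treated in \S\ref{sec:snr}, and \S\ref{sec:concl} concludes. The appendices prove Theorem \ref{th:eq} and two lemmas.

\subsection{Notation}

Matrices and vectors are set in bold. We write $\dagger$ for the conjugate transpose, $\Tr$ for the trace, $\lambda_{\max}$ for the largest eigenvalue, $\qI$ for the identity and $\E$ for expectation. The relations $\qQ\succeq0$ and $\qQ\succ0$ indicate Hermitian positive semi-definite and positive definite matrices. The circularly symmetric Gaussian law with covariance $\Sig$ is $\mathcal{CN}(\mathbf 0,\Sig)$. Logarithms are natural.

\section{Channel Model and Optimization Problem}\label{sec:model}

We use the model of \cite{LP}. A transmitter with $n_T$ antennas sends $\qx\sim\mathcal{CN}(\mathbf 0,E_s\qQ)$, where $\qQ$ lies in
\[
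\Omega=\{\qQ:\ \qQ\succeq0,\ \Tr(\qQ)=1\}.
\]
The legitimate receiver and the eavesdropper observe
\[
y_R=\qh_R^\dagger\qx+z_R,\qquad y_E=\qh_E^\dagger\qx+z_E,
\]
with noises $z_R,z_E\sim\mathcal{CN}(0,\sigma^2)$. The SNR is $\rho=E_s/\sigma^2>0$. The eavesdropper channel is $\qh_E\sim\mathcal{CN}(\mathbf 0,\Sig_E)$ with $\Sig_E\succ0$. There are two cases for the legitimate channel:
\begin{itemize}
\item[a)] $\qh_R\sim\mathcal{CN}(\mathbf 0,\Sig_R)$ with $\Sig_R\succ0$, and the transmitter knows only this law;
\item[b)] $\qh_R$ is a fixed vector known to the transmitter.
\end{itemize}
In both cases the ergodic secrecy rate is
\begin{equation}\label{eq:Cs}
C_s(\qQ)=\E\log(1+\rho\qh_R^\dagger\qQ\qh_R)-\E\log(1+\rho\qh_E^\dagger\qQ\qh_E),
\end{equation}
the first expectation being trivial in case b). Formula \eqref{eq:Cs} defines a finite continuous function of all $\qQ\succeq0$. We call $\qQ$ {\em optimal} if it maximizes $C_s$ over $\Omega$. An optimal $\qQ$ exists because $\Omega$ is compact.

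\section{Properties of the Optimal Input Covariance}\label{sec:opt}

For $\qQ\in\Omega$, define the Hermitian matrix
\[
\Th=\E\bigg\{\frac{\rho\qh_R\qh_R^\dagger}{1+\rho\qh_R^\dagger\qQ\qh_R}\bigg\}
-\E\bigg\{\frac{\rho\qh_E\qh_E^\dagger}{1+\rho\qh_E^\dagger\qQ\qh_E}\bigg\}.
\]
The following statement is \cite[Theorem 1]{LP}. Appendix \ref{app:eq} contains the proof.

\medskip
\begin{theorem}\label{th:eq}
{\em In both cases a) and b), every optimal $\qQ$ satisfies
\[
\qQ\Th=\Th\qQ=\Tr(\qQ\Th)\,\qQ,\qquad \lambda_{\max}(\Th)=\Tr(\qQ\Th).
\]}
\end{theorem}
\medskip

We now turn to the two structural results. Neither proof uses Theorem \ref{th:eq} or the matrix $\Th$.

\subsection{The transmitter knows $\qh_R$}

\begin{theorem}\label{th:rank}
{\em In case b), every optimal $\qQ$ has rank one.}
\end{theorem}
\medskip

This is proved in \cite{LP} under the additional assumption that a positive rate is achievable. It reduces the problem to maximizing
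\[
\log(1+\rho|\qu^\dagger\qh_R|^2)-\E\log(1+\rho\,\qu^\dagger\Sig_E\qu\,X)
\]
over unit vectors $\qu$, where $X$ is exponential with mean one.

The proof rests on the observation that mixing covariances cannot beat the best of them. The precise form is the next lemma, proved in Appendix \ref{app:mix}.

\medskip
\begin{lemma}\label{lem:mix}
{\em In case b), let $\qQ=\sum_{k=1}^r q_k\qQ_k$ with $\qQ_k\succeq0$, $q_k>0$ and $\sum_kq_k=1$. Put
\[
a_k=1+\rho\qh_R^\dagger\qQ_k\qh_R,\qquad
b_k=1+\rho\qh_E^\dagger\qQ_k\qh_E,\qquad
p_k=\frac{q_ka_k}{\sum_jq_ja_j}.
\]
Then
\[
C_s(\qQ)\le\sum_k p_k\,C_s(\qQ_k),
\]
with equality only if $b_1/a_1=\dots=b_r/a_r$ almost surely.}
\end{lemma}
\medskip

\begin{IEEEproof}[Proof of Theorem \ref{th:rank}]
Let $\qQ\in\Omega$ have rank $r\ge2$, and apply Lemma \ref{lem:mix} to its eigen-decomposition $\qQ=\sum_{k=1}^rq_k\qu_k\qu_k^\dagger$. The relation $b_1/a_1=b_2/a_2$ determines $|\qu_1^\dagger\qh_E|$ from $\qu_2^\dagger\qh_E$. It has probability zero, because the pair $(\qu_1^\dagger\qh_E,\qu_2^\dagger\qh_E)$ has a density. The weights $p_k$ are positive and sum to one, so
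\[
C_s(\qQ)<\sum_kp_k\,C_s(\qu_k\qu_k^\dagger)\le\max_k C_s(\qu_k\qu_k^\dagger).
\]
Hence $\qQ$ is not optimal.
\end{IEEEproof}

\medskip
\noindent{\em Remark}: If the maximum rate $C^\ast$ is positive, the conclusion holds for every law of $\qh_E$ with finite second moment, including Gaussian laws with singular $\Sig_E$. Indeed, if $\qQ\in\Omega$ has rank at least two, its range contains a unit vector $\qu\perp\qh_R$, and $C_s(\qu\qu^\dagger)\le0$. For small $\varepsilon>0$ we have $\qQ=\varepsilon\qu\qu^\dagger+(1-\varepsilon)\qQ'$ with $\qQ'\in\Omega$. Lemma \ref{lem:mix}, whose proof does not use the Gaussian law, gives $C_s(\qQ)\le p_2C^\ast<C^\ast$.

\subsection{The transmitter knows only the law of $\qh_R$, and $\Sig_E=\alpha\qI$}

\begin{theorem}\label{th:eig}
{\em In case a) with $\Sig_E=\alpha\qI$, let $\qQ$ be optimal. Then there is an orthonormal basis $\qv_1,\dots,\qv_{n_T}$ with
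\[
\Sig_R\qv_i=\eta_i\qv_i,\qquad \qQ\qv_i=\zeta_i\qv_i .
\]
Moreover, $\eta_i>\eta_j$ implies $\zeta_i\ge\zeta_j$.}
\end{theorem}
\medskip

The first assertion is proved in \cite{LP} when the $\eta_i$ are distinct, in which case the $\qv_i$ are determined by $\Sig_R$ up to order and phase. It leaves only a power allocation to be chosen: one maximizes
\[
\E\log\Big(1+\rho\sum_i\eta_i\zeta_iX_i\Big)-\E\log\Big(1+\alpha\rho\sum_i\zeta_iX_i\Big)
\]
over $\zeta_i\ge0$ with $\sum_i\zeta_i=1$, where the $X_i$ are independent exponentials with mean one.

Reflecting $\qQ$ does not affect the rate of a white eavesdropper. The next lemma, proved in Appendix \ref{app:refl}, identifies reflections that help the legitimate receiver.

\medskip
\begin{lemma}\label{lem:refl}
{\em In case a) with $\Sig_E=\alpha\qI$, let $\qQ\in\Omega$ and $c>0$. Let $\qv$ be a unit eigenvector of $\qQ-c\Sig_R^{-1}$, and put $\qU=\qI-2\qv\qv^\dagger$. Then
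\[
C_s(\qU\qQ\qU)>C_s(\qQ)
\]
unless $\qv$ is an eigenvector of both $\qQ$ and $\Sig_R$.}
\end{lemma}
\medskip

\begin{IEEEproof}[Proof of Theorem \ref{th:eig}]
Take any orthonormal eigenbasis $\qv_1,\dots,\qv_{n_T}$ of $\qQ-\Sig_R^{-1}$. Since $\qQ$ is optimal and its reflections lie in $\Omega$, Lemma \ref{lem:refl} shows that each $\qv_i$ is an eigenvector of both $\qQ$ and $\Sig_R$. This proves the first assertion.

If $\eta_i>\eta_j$ and $\zeta_i<\zeta_j$, put $c=(\zeta_j-\zeta_i)/(\eta_j^{-1}-\eta_i^{-1})>0$. Then $(\qv_i+\qv_j)/\sqrt2$ is an eigenvector of $\qQ-c\Sig_R^{-1}$ but not of $\Sig_R$, so Lemma \ref{lem:refl} contradicts optimality.
\end{IEEEproof}

\section{Effect of $\rho$ on $C_s(\qQ)$}\label{sec:snr}

In case b), Lemma \ref{lem:mix} also yields the monotonicity in the SNR found in \cite[\S V]{LP}. Write $C_s(\qQ;\rho)$ to display the SNR, and let $\rho'>\rho$. The matrix $\qQ$ is a convex combination of $(\rho'/\rho)\qQ$, with weight $\rho/\rho'$, and of the zero matrix, whose rate is zero. Therefore
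\[
C_s(\qQ;\rho)\le
\frac{1/\rho'+\qh_R^\dagger\qQ\qh_R}{1/\rho+\qh_R^\dagger\qQ\qh_R}\;C_s(\qQ;\rho').
\]
The fraction lies strictly between zero and one. Thus $C_s(\qQ;\rho)>0$ implies $C_s(\qQ;\rho')>C_s(\qQ;\rho)$, and full power should be used whenever a positive rate is achievable.

\section{Conclusion}\label{sec:concl}

We have given direct proofs of the optimality equations, the rank-one property and the eigenvector property of \cite{LP}. The two structural properties do not depend on the equations. Each follows by exhibiting a strictly better covariance, namely an eigenvector beam in one case and a reflection in the other.

\appendices

\section{Proof of Theorem \ref{th:eq}}\label{app:eq}

Let $\lambda=\lambda_{\max}(\Th)$, with unit eigenvector $\qv$. The segment $\qQ_t=\qQ+t(\qv\qv^\dagger-\qQ)$, $0\le t\le1$, lies in $\Omega$. The $t$-derivative of $\log(1+\rho\qh^\dagger\qQ_t\qh)$ is at most $\rho\|\qh\|^2$ in absolute value, so we may differentiate under the expectations. Write the eigen-decomposition of $\qQ$ as $\sum_kq_k\qu_k\qu_k^\dagger$ with $q_k>0$. Optimality gives
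\[
0\ \ge\ \frac{\mathrm d}{\mathrm dt}C_s(\qQ_t)\Big|_{t=0^+}
=\lambda-\Tr(\qQ\Th)
=\sum_kq_k\,\qu_k^\dagger(\lambda\qI-\Th)\qu_k .
\]
Since $\lambda\qI-\Th\succeq0$, every term of the sum is nonnegative and must vanish. Hence $\lambda=\Tr(\qQ\Th)$ and $\Th\qu_k=\lambda\qu_k$ for all $k$. Thus $\Th\qQ=\lambda\qQ$, and taking conjugate transposes gives $\qQ\Th=\lambda\qQ$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:mix}}\label{app:mix}

Because $\sum_kq_k=1$, concavity of the logarithm gives, for every value of $\qh_E$,
\[
\log\frac{1+\rho\qh_E^\dagger\qQ\qh_E}{1+\rho\qh_R^\dagger\qQ\qh_R}
=\log\frac{\sum_kq_kb_k}{\sum_kq_ka_k}
=\log\sum_kp_k\frac{b_k}{a_k}
\ \ge\ \sum_kp_k\log\frac{b_k}{a_k}.
\]
The inequality is strict unless all the ratios $b_k/a_k$ coincide. The weights $p_k$ do not depend on $\qh_E$. Taking expectations therefore gives $-C_s(\qQ)\ge-\sum_kp_kC_s(\qQ_k)$, with the stated condition for equality. \hfill$\blacksquare$

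\section{Proof of Lemma \ref{lem:refl}}\label{app:refl}

Put $\qP=\Sig_R^{-1}$. The reflection $\qU=\qU^\dagger=\qU^{-1}$ commutes with $\qQ-c\qP$, so
\[
\qU\qQ\qU-\qQ=c\,(\qU\qP\qU-\qP).
\]
Call this Hermitian matrix $\qD$. If $\qD=0$, then $\qv\qv^\dagger$ commutes with $\qQ$ and $\qP$, so $\qv$ is an eigenvector of $\qQ$ and of $\Sig_R$. Suppose now that $\qD\ne0$.

Let $f(\qh)=\log(1+\rho\qh^\dagger\qQ\qh)$, and let $w(\qh)\propto e^{-\qh^\dagger\qP\qh}$ be the density of $\qh_R$. Since $\qU\qh_E$ has the same law as $\qh_E$, the eavesdropper terms cancel, and
\begin{align*}
C_s(\qU\qQ\qU)-C_s(\qQ)
&=\int\big[f(\qU\qh)-f(\qh)\big]\,w(\qh)\,\mathrm d\qh\\
&=\frac12\int\big[f(\qU\qh)-f(\qh)\big]\big[w(\qh)-w(\qU\qh)\big]\,\mathrm d\qh .
\end{align*}
The second line is the average of the first and its image under the change of variable $\qh\mapsto\qU\qh$. By the two expressions for $\qD$, both brackets have the sign of $\qh^\dagger\qD\qh$. The integrand is therefore nonnegative everywhere, and positive on the nonempty open set where $\qh^\dagger\qD\qh\ne0$. Hence the integral is positive. \hfill$\blacksquare$

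\end{document}
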